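# Nonpositively curved orbifolds with prescribed underlying space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that every finite connected complex is homotopy equivalent to $\underline BG$ for a virtually torsion-free group $G$ whose $\underline EG$ is a cocompact manifold. We show that $\underline EG$ can be a smooth Riemannian manifold of nonpositive curvature. One such manifold of dimension $2d$, with the finite-index subgroups of one reflection group, serves for all complexes of dimension $d$. For $d=2$ it can be real hyperbolic $4$-space. We also realise every compact connected PL manifold, up to homeomorphism, as $\underline BG$ with $\underline EG$ a CAT(0) manifold of the same dimension.

## 1. Introduction

For a discrete group $G$, let $\underline EG$ be the classifying space for proper actions and let $\underline BG=\underline EG/G$.

### Previous results

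Leary and Nucinkis [LN] showed that every connected CW complex is homotopy equivalent to some $\underline BG$. For a finite complex, $G$ can be a CAT($-1$) group (Januszkiewicz–Świątkowski [JS]) or a CAT(0) cubical group (Leary [L]). These constructions do not produce manifolds.

Kim [K] proved that $G$ can be virtually torsion-free with $\underline EG$ a cocompact manifold. His theorem makes no assertion about curvature, and both the manifold and the group depend on the complex. With general-position embeddings, his construction has dimension at least $4d+2$ for a $d$-complex.

For subgroups of a fixed group, Panov and Petrunin [PP] realised every finitely presented *fundamental group* by a quotient $\mathbb H^n/\Gamma$. Here $n=3$ or $4$, and $\Gamma$ has finite index in the reflection group of the right-angled dodecahedron or 120-cell. Gaifullin [Ga] realised a *multiple of every homology class* by manifolds associated with the right-angled reflection group of the permutohedron, and by hyperbolic manifolds in dimensions at most $4$.

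Gromov asked whether every compact smooth manifold is the underlying space of a hyperbolic orbifold. Panov and Petrunin asked whether the finite covers of one orbifold suffice in each dimension [PP, Questions 2.1 and 2.2]. Both answers are positive for surfaces and for closed orientable $3$-manifolds [HLMW]. In dimension $4$, Stover [St] realised $\mathbb{CP}^2$; see also [LM].

### New results

Let $W_n$ be the right-angled Coxeter group with one generator for each nonempty proper subset of $\{0,\dots,n\}$, in which two generators commute when the subsets are nested.

**Theorem A.** *For every $n\ge2$, the group $W_n$ acts properly, cocompactly and isometrically on a complete, simply connected, smooth Riemannian $n$-manifold $\mathcal H^n$ of nonpositive sectional curvature, with the following properties.*

1. *Every finite connected complex of dimension at most $n/2$ is homotopy equivalent to $\underline BG=\mathcal H^n/G$ for some finite-index subgroup $G\le W_n$.*
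2. *Every compact connected smooth stably parallelizable $n$-manifold, with or without boundary, is homeomorphic to $\mathcal H^n/G$ for some finite-index subgroup $G\le W_n$.*

**Theorem B.** *Let $N$ be any compact connected PL $n$-manifold, with or without boundary. There is a virtually torsion-free group $G$ acting properly and cocompactly on a CAT(0) cube complex $Y$, which is a PL $n$-manifold without boundary, such that $\underline BG=Y/G$ is PL homeomorphic to $N$.*

In both theorems the quotient has the form $M/F$, where $M$ is a closed nonpositively curved $n$-manifold and $F\le(\mathbb Z/2)^n$ acts isometrically. In particular, $G$ is a virtual Poincaré duality group of dimension $n$.

**Theorem C.** *Let $2\le n\le4$, and let $W_R$ be the reflection group of any compact right-angled polytope $R\subset\mathbb H^n$. Then both parts of Theorem A hold with $(\mathbb H^n,W_R)$ in place of $(\mathcal H^n,W_n)$, and the homeomorphisms are PL.*

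Thus every finite connected $2$-complex is homotopy equivalent to the underlying space of a finite orbifold cover of the right-angled 120-cell. Every closed smooth spin $4$-manifold of signature zero is PL homeomorphic to such a space. This answers the questions of Gromov and Panov–Petrunin for these manifolds, which include all smooth homotopy $4$-spheres. Theorem B answers the CAT(0) version of Gromov's question in all dimensions.

Section 8 shows that the dimension $2d$ in Theorem A(1) cannot in general be lowered below $3d/2-1$, and that Theorem A(2) does not extend to all manifolds. We do not obtain word-hyperbolic groups in dimensions above $4$.

The basic construction modifies Gromov's Möbius band hyperbolization [Gr, §3.4], [DJ]. We use a reflection of each cell in place of the antipodal map. This creates orbifold singularities but leaves the underlying space unchanged. The use of $W_n$, and of simplicial maps to its nerve, follows Gaifullin [Ga]. The Riemannian metric needs a separate argument, since CAT(0) reflection manifolds need not admit one [DJL]. For PL topology we use [RS].

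## 2. Reflection groups

For a finite poset $I$, put
$$W=W(I)=\langle s_i\ (i\in I)\mid s_i^2=1,\ s_is_j=s_js_i\text{ for }i<j\rangle,$$
$$K(I)=\{t\in[0,1]^I:\operatorname{supp}t\text{ is a chain}\},\qquad K_i=\{t\in K(I):t_i=1\}.$$
For a right $W$-set $S$, let $U(S)$ be the quotient of $S\times K(I)$ by the identifications
$$(v,t)\sim(vs_i,t)\quad\text{when }t_i=1.$$
Cutting the cubes of $K(I)$ along the hyperplanes $t_i=t_j$ triangulates $U(S)$.

The following facts are standard [D]. The Davis complex $\Sigma(I)=U(W)$ is a CAT(0) cube complex with vertex set $W$. Its cubes are the images of $wW_J\times[0,1]^J$, where $J$ is a chain and $W_J=\langle s_j:j\in J\rangle$. Each vertex link is the order complex of $I$. The group $W$ acts properly and cocompactly, and point stabilizers are conjugates of the groups $W_J$.

For $G\le W$, every nonempty $G$-invariant convex subcomplex is a model for $\underline EG$, and
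$$\Sigma(I)/G=U(G\backslash W).$$
In particular, **if $S$ is finite and $U(S)$ is connected, then $U(S)=\Sigma(I)/G$ for a subgroup $G$ of finite index.**

Our posets will consist of sets of cardinalities between $1$ and $n$, ordered by inclusion. The homomorphism $W\to(\mathbb Z/2)^n$ sending $s_i$ to the basis vector $e_{|i|}$ is injective on each $W_J$. Its kernel therefore acts freely and is torsion-free. Intersecting it with $G$ gives the description $M/F$ in the introduction.

Let $I_n$ be the poset of nonempty proper subsets of $\{0,\dots,n\}$. Then $W_n=W(I_n)$, and we write $\Sigma_n=\Sigma(I_n)$. The order complex $L_n$ of $I_n$ is the barycentric subdivision of $\partial\Delta^n$. The chamber $K(I_n)$, with facets $K_i$, is PL homeomorphic to the $n$-dimensional permutohedron.

## 3. Folding a cell complex

Let $Z$ be a finite regular cell complex whose closed cells are PL balls. A *reflection* of a PL $k$-ball is an involution PL conjugate to a coordinate reflection of $[-1,1]^k$.

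A *reflection system* on $Z$ assigns to each cell $c$ of positive dimension a type $\lambda(c)$ in a finite poset $I$ and a reflection $r_c$ of $c$. We require $r_c$ to permute the faces of $c$, preserve their types, and fix no vertex. We also require the following for cells $b,c$ of positive dimension.

* **(R1)** If $b$ and $c$ share a vertex, then $b\subseteq c$ if and only if $\lambda(b)\le\lambda(c)$.
* **(R2)** If $b\subset c$, then $r_{r_cb}=r_cr_br_c$ on $r_cb$.
* **(R3)** If $b\subset c$ and $r_cb=b$, then $r_c|_b=r_b$.

By (R1), a vertex $v$ lies in at most one cell of type $i$. We call it $c(v,i)$. Let $I_v$ be the set of types occurring at $v$. For a subcomplex $X$ and $v\in X^0$, let $I_v^X=\{i\in I_v:c(v,i)\subseteq X\}$, and define
$$vs_i=\begin{cases}r_{c(v,i)}(v)&\text{if }i\in I_v^X,\\ v&\text{otherwise.}\end{cases}\tag{1}$$

This is an action of $W(I)$ on $X^0$. Each $s_i$ clearly has square $1$. Suppose $i<j$. By (R1), the vertex set of each cell $c\subseteq X$ of type $j$ is $s_i$-invariant. On this set $s_j$ acts as $r_c$, which commutes with $s_i$ by (R2). The remaining vertices form an $s_i$-invariant set on which $s_j$ is trivial.

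Define subspaces $Q(X)\subseteq T(X)\subseteq U(X^0)$ by
$$Q(X)=\{[v,t]:\operatorname{supp}t\subseteq I_v^X\},\qquad T(X)=\{[v,t]:\operatorname{supp}t\subseteq I_v\}.$$
These conditions do not depend on the representative. Indeed, the cells $c(v,i)$ with $i\in\operatorname{supp}t$ form a flag. A nontrivial identification uses a member $c\subseteq X$ of this flag. It keeps the members containing $c$ and replaces the smaller members by their images under $r_c$, which still lie in $X$.

The largest member of the flag (or $v$ itself, if $t=0$) is also independent of the representative. So $Q(X)$ is naturally the subspace of $Q(Z)$ on which this cell lies in $X$. In particular, $Q$ preserves unions and intersections of subcomplexes.

**Lemma 1.** *There is a PL homeomorphism $Q(Z)\to Z$ taking $Q(c)$ onto $c$ for every cell $c$. Any such homeomorphism given over a subcomplex extends to one over $Z$.*

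*Proof.* By (R2), the formula $\rho_c[v,t]=[r_cv,t]$ defines an involution of $Q(c)$. By induction on $\dim c\ge1$, we construct a PL homeomorphism $h_c:Q(c)\to c$ that takes $Q(b)$ onto $b$ for every face $b$ and satisfies $h_c\rho_c=r_ch_c$.

Once $h_b$ exists, any face-preserving PL homeomorphism $h:Q(\partial b)\to\partial b$ extends over $Q(b)$ as
$$\operatorname{Cone}(h\circ h_b^{-1}|_{\partial b})\circ h_b.\tag{2}$$
Here we cone from the origin in a model $b=[-1,1]^k$ in which $r_b$ is linear. If $h$ intertwines $\rho_b$ and $r_b$, then so does (2).

We first build an equivariant homeomorphism $Q(\partial c)\to\partial c$, skeleton by skeleton, starting with the identity on vertices. If $r_cb\ne b$, use (2) on one of these two faces and equivariance on the other. If $r_cb=b$, use (2), which is equivariant by (R3).

The type $\lambda(c)$ exceeds the type of every proper face of $c$. Separating the coordinate $t_{\lambda(c)}$ therefore gives
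$$Q(c)=\frac{Q(\partial c)\times[0,1]}{(x,1)\sim(\rho_cx,1)}\ \cong\ \frac{\partial c\times[0,1]}{(x,1)\sim(r_cx,1)}.$$
The fixed ball $m$ of $r_c$ cuts $c$ into two halves. Let $c_+$ be one of them, and put $D=c_+\cap\partial c$. The displayed space is the double of the ball $D\times[0,1]$ along the ball
$$D'=(\partial D\times[0,1])\cup(D\times\{1\}),$$
while $c$ is the double of $c_+$ along $m$. The identification $D\times\{0\}=D$ extends by coning, first to $D'\to m$ and then to $D\times[0,1]\to c_+$. Its double is $h_c$.

Both assertions now follow by applying (2) cell by cell. ∎

Let $B(X)\subseteq T(X)$ consist of the points $[v,t]$ with $t_i=1$ for some $i\notin I_v^X$.

**Lemma 2.** *Suppose $X$ is a compact PL $n$-manifold, and some open neighbourhood of $X$ in $Z$ is a PL $n$-manifold without boundary. Then the closure $A(X)$ of $T(X)\setminus Q(X)$ is a PL collar $Q(\partial X)\times[0,1]$, with ends $Q(\partial X)$ and $B(X)$. In particular, $T(X)$ is PL homeomorphic to $X$.*

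*Proof.* Define $f:Q(Z)\to[0,1]$ by
$$f[v,t]=\begin{cases}\max\{t_i:i\notin I_v^X\}&\text{if }v\in X,\\1&\text{if }v\notin X,\end{cases}$$
where $\max\emptyset=0$. An identification using a cell of $X$ preserves this value. For an identification using any other cell, both values are $1$. So $f$ is well defined.

The map $f$ is simplicial and $f^{-1}(0)=Q(X)$. Hence $f^{-1}[0,\frac12]$ is a regular neighbourhood of $Q(X)$ in $Q(Z)$, with frontier $f^{-1}(\frac12)$. Only identifications using cells of $X$ occur in it. Doubling the coordinates $t_i$ with $i\notin I_v^X$ therefore identifies it with $T(X)$, and its frontier with $B(X)$.

By Lemma 1, $(Q(Z),Q(X))\cong(Z,X)$. A regular neighbourhood of $X$ in $Z$ is $X$ with an exterior collar, which proves the lemma. ∎

## 4. Proof of Theorem B

Let $N'$ be $N$ if $N$ is closed, and its double otherwise. Choose a PL triangulation of $N'$, with vertices $1,\dots,m$, in which $N$ is a subcomplex. Put
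$$Z=\{x\in[0,1]^m:\max_a x_a=1,\ \operatorname{supp}x\text{ is a simplex of }N'\}.$$
This is a union of faces of the cube, and its standard triangulation is isomorphic to the barycentric subdivision of $N'$. Let $X\subseteq Z$ correspond to $N$.

Let $I$ be the poset of nonempty subsets of $\{1,\dots,m\}$ with at most $n$ elements. The type of a cube $c$ is the set of coordinates that vary on it. Let $r_c$ be $x_a\mapsto1-x_a$, where $a$ is the least of these coordinates.

Condition (R1) is clear. Condition (R2) holds because parallel faces use the same coordinate and coordinate reflections commute. If $r_c$ preserves a face $b$, then $x_a$ varies on $b$ and is the least coordinate that does so. This proves (R3).

By Lemma 2, $T(X)\cong N$. Since $X$ is connected, the action (1) is transitive. Fix $v_0\in X^0$ with stabilizer $G'$, and let $p:\Sigma(I)\to\Sigma(I)/G'=U(X^0)$ be the projection.

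The set $p^{-1}T(X)$ is a cubical subcomplex. Its link at a vertex $w$ is the order complex of $I_{v_0w}$. This is a full subcomplex of the link in $\Sigma(I)$. By (R1), it is also the barycentric subdivision of the link of $v_0w$ in $Z$, so it is a PL $(n-1)$-sphere. Thus each component $Y$ of $p^{-1}T(X)$ is a PL $n$-manifold without boundary. It is locally convex, hence convex and CAT(0).

Since $T(X)$ is connected, $G'$ permutes these components transitively. The stabilizer $G$ of $Y$ in $G'$ therefore satisfies $Y/G=T(X)\cong N$. By Section 2, $G$ is virtually torsion-free and $Y=\underline EG$. ∎

## 5. The quotients of $\Sigma_n$

**Proposition 3.** *Let $n\ge2$. Every compact connected smooth stably parallelizable $n$-manifold $N$ is PL homeomorphic to $\Sigma_n/G$ for some finite-index subgroup $G\le W_n$.*

The proof occupies Sections 5.1–5.3.

### 5.1 A reflection system on Euclidean space

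The hyperplanes $x_a-x_b=k$, for $k\in\mathbb Z$, cut
$$\mathbb E=\{(x_0,\dots,x_n):\textstyle\sum x_a=0\}$$
into the Coxeter triangulation $\mathcal T$ of type $\widetilde A_n$. Its vertices are coloured by $0,\dots,n$ so that each $n$-simplex has all colours. Reflections in the hyperplanes preserve $\mathcal T$ and the colouring.

Consider the dual cells $\sigma^*$ in the barycentric subdivision. For $\dim\sigma<n$, let the type of $\sigma^*$ be the set of colours missing from $\sigma$. Then (R1) holds, and $I_v=I_n$ at every vertex $v$ of the dual complex.

Write $a\sim_\sigma b$ if $x_a-x_b$ is a constant integer on $\sigma$. For $\dim\sigma<n$ this equivalence relation is nontrivial. Let $b$ be the least index equivalent to a smaller index $a$. Minimality of $b$ makes $a$ unique. Call $(a,b)$ the *first pair* of $\sigma$, and let $H_\sigma$ be the hyperplane $x_a-x_b=k$ containing $\sigma$.

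Let $r_\sigma$ be the reflection in $H_\sigma$. It preserves $\sigma^*$ and all types, and it fixes no dual vertex. It acts as a reflection of $\sigma^*$, because $\sigma^*$ is the cone on the subdivided Coxeter complex of the finite reflection group fixing $\sigma$.

We check (R2) and (R3) for a face $\tau^*$ of $\sigma^*$. Here $\tau\supset\sigma$, so $\sim_\tau$ refines $\sim_\sigma$.

Suppose $r_\sigma\tau=\tau$. Since colours are preserved, $\tau\subset H_\sigma$. Then $(a,b)$ is also the first pair of $\tau$, and $r_\tau=r_\sigma$. This gives (R3), and (R2) in this case.

Otherwise $a\not\sim_\tau b$, so the first pair $(a',b')$ of $\tau$ has $b'>b$. The relation $\sim_{r_\sigma\tau}$ is obtained from $\sim_\tau$ by the transposition $\pi=(a\ b)$. This transposition fixes $b'$ and preserves $\{0,\dots,b'-1\}$. So the first pair of $r_\sigma\tau$ is $(\pi a',b')$, and $H_{r_\sigma\tau}=r_\sigma H_\tau$. This gives (R2).

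### 5.2 Manifolds with boundary

Suppose $F=\partial N\neq\emptyset$. Attach an open exterior collar to obtain a manifold $V$. Choose a bicollar $F\times(-1,1)$ with coordinate $u$, in which $N$ is given by $u\ge0$.

The manifold $V$ has the homotopy type of a complex of dimension less than $n$, so its stably trivial tangent bundle is trivial. By Hirsch [H], an open parallelizable $n$-manifold immerses in $\mathbb R^n$. Choose an immersion $\psi:V\to\mathbb E$.

Rescale $\mathcal T$ by a small factor $\delta$, and translate it so that no vertex lies in $\psi(F)$. By compactness, for small $\delta$ its simplices lift to triangulate a neighbourhood of $N\cup(F\times[-\frac34,0])$. Let $X$ be the union of the dual $n$-cells of the vertices lying in $N$. Let $Z$ be the union of the closed dual cells meeting $X$. The reflection system of Section 5.1 lifts to $Z$, because each axiom concerns a single cell or the cells at a single vertex.

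We claim that $X$ is PL homeomorphic to $N$. On simplices meeting $F\times[-\frac12,\frac12]$, let $\hat u$ be the affine interpolation of $u$ at the vertices. The simplices have a fixed shape, so $\hat u-u$ and its first derivatives on simplices tend uniformly to $0$ as $\delta\to0$. Let $\hat N$ be the polyhedron obtained from $N$ by replacing $u\ge0$ with $\hat u\ge0$ in this region.

Choose a smooth function $\beta$ with values in $[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. For small $\delta$, the map
$$(x,u)\longmapsto\bigl(x,\ u+\beta(u)(\hat u(x,u)-u)\bigr),\tag{3}$$
extended by the identity, is increasing on collar lines and is smooth and nondegenerate on each simplex. It carries $\hat N$ onto $N$, so it gives a smooth triangulation of $N$.

For each simplex with vertices on both sides of $F$, move its barycentre to an interior point where $\hat u=0$. The resulting isomorphism of derived subdivisions takes $X$ onto $\hat N$. This proves the claim.

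Since $I_v=I_n$ for all $v\in X^0$, we have $U(X^0)=T(X)$. By Lemma 2 this space is PL homeomorphic to $N$. It is connected, so Section 2 proves the proposition in this case.

### 5.3 Closed manifolds

By Eliashberg's folding theorem [E], a closed stably parallelizable $n$-manifold admits a smooth map $\phi:N\to\mathbb E$ whose singularities are all folds, locally of the form
$$(x_1,\dots,x_n)\mapsto(x_1,\dots,x_{n-1},x_n^2).$$
The fold locus $F$ is a closed hypersurface. The sign of the Jacobian gives a decomposition $N=N_+\cup_FN_-$.

The immersion $\phi|_F$ extends to an immersed bicollar $\psi:F\times(-1,1)\to\mathbb E$, whose positive side is the side onto which both sheets fold. Near $F$ we can write $\phi=\psi\circ(p,q)$. Here $p$ retracts onto $F$, and $q\ge0$ vanishes on $F$ with nonzero second transverse derivative. Taking $s=\pm\sqrt q$ on $N_\pm$ gives smooth bicollar coordinates $(p,s)$.

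Reparametrize the collars of $N_\pm$ by $u=q=s^2$, shrinking them if necessary. This does not change the diffeomorphism types of $N_\pm$ relative to $F$. After we attach exterior collars, $\phi$ extends to immersions $V_\pm\to\mathbb E$ that agree under the identification $\iota$ of the two bicollars.

Apply the construction of Section 5.2 to both immersions, using the same triangulation of $\mathbb E$ and the same choices in the bicollars. We obtain complexes $X_\pm$. The map $\iota$ matches the cells meeting $\partial X_+$ with those meeting $\partial X_-$, and respects types, reflections and membership in $X_\pm$. The two maps (3) agree, as do the moves of barycentres. Gluing along the boundaries therefore gives a PL homeomorphism
$$X_+\cup_\iota X_-\cong N.$$

We also write $\iota$ for its inverse. On $S=X_+^0\sqcup X_-^0$, define for $v\in X_\pm^0$
$$vs_i=\begin{cases}r_{c(v,i)}(v)&\text{if }c(v,i)\subseteq X_\pm,\\ \iota v&\text{otherwise.}\end{cases}$$
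In the second case $v\in\partial X_\pm$, so the formula makes sense. Each $s_i$ has square $1$.

To check commutation at $v\in X_+^0$, let $i<j$ and $c=c(v,j)$. If $c\subseteq X_+$, the argument for (1) applies. Otherwise $s_j$ acts as $\iota$ on $(c\cap X_+^0)\sqcup(\iota c\cap X_-^0)$. This set is $s_i$-invariant, and $s_i$ commutes with $\iota$ on it. The case $v\in X_-^0$ is symmetric. So $S$ is a $W_n$-set.

By definition, $U(S)$ is obtained from $T(X_+)\sqcup T(X_-)$ by gluing $B(X_+)$ to $B(X_-)$ by $[v,t]\mapsto[\iota v,t]$. The collar $A(X_\pm)$ of Lemma 2 is the union of the images of the cubes $\{v\}\times[0,1]^J$ with $J\not\subseteq I_v^{X_\pm}$. Hence the same formula gives a PL homeomorphism $A(X_+)\to A(X_-)$.

The union of the two collars in $U(S)$ is thus a product $Q(\partial X_+)\times[-1,1]$ whose ends correspond under $\iota$. Consequently
$$U(S)\cong Q(X_+)\cup_\iota Q(X_-)\cong X_+\cup_\iota X_-\cong N,$$
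where the middle homeomorphism uses the extension statement in Lemma 1. Section 2 completes the proof of Proposition 3. ∎

### 5.4 Homotopy types

**Corollary 4.** *Every finite connected complex of dimension at most $n/2$ is homotopy equivalent to $\Sigma_n/G$ for some finite-index subgroup $G\le W_n$.*

*Proof.* By Proposition 3, it suffices to thicken the complex to a compact stably framed $n$-manifold. We recall the standard construction, which attaches one handle for each cell in order of dimension.

Suppose a stably framed manifold $N$ has been built with handles of index at most $k\le n/2$, and the next cell has attaching map $S^{k-1}\to N$. Since $N$ is built from $\partial N$ by handles of index at least $n-k\ge k$, this map deforms into $\partial N$. There it is homotopic to an embedding, because $2(k-1)<n-1$.

The framings of $N$ and $D^k$ stably trivialize the normal bundle of this sphere, which has rank $n-k$. Since $O/O(n-k)$ is $(k-1)$-connected, the stable trivialization comes from an actual one. Attach the handle using it. The stable framing then extends over the handle. ∎

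## 6. The Riemannian metric

Call a smooth metric on a manifold with corners *collared* if each interior point of a codimension-$k$ face has a neighbourhood isometric to $V\times[0,\varepsilon)^k$, where $V$ has no boundary.

Call a simplicial sphere $L$ *realizable* if there is a compact smooth manifold with corners $P$ such that:

* the faces of $P$ form a regular CW ball whose boundary is dual to $L$;
* $P$ has a collared metric of nonpositive sectional curvature.

The interval realizes $L_1$. If $P$ realizes $L$, then $P\times[0,1]$ realizes the suspension of $L$.

**Lemma 5.** *If $L$ is realizable, so is its stellar subdivision at an edge.*

*Proof.* The edge corresponds to a codimension-two face $F=F_1\cap F_2$ of $P$. Exponentiate the inward unit normals of $F_1$ and $F_2$ along $F$. Since the metric is collared and $F$ is compact, this identifies a neighbourhood of $F$ isometrically with $F\times[0,2a)^2$ for some $a>0$, respecting faces. In particular, $F$ has nonpositive curvature.

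Remove $[0,a)^2$ from $[0,2a)^2$. Along the resulting path
$$(\{a\}\times[0,a])\cup([0,a]\times\{a\}),$$
attach a Euclidean $2a\times a$ rectangle by one long side. Call the resulting surface $O$. At each end of the path the angles sum to $\pi$. So $O$ has geodesic sides and two right-angled corners joined by a new edge. It is flat except for one interior cone point of angle $5\pi/2$.

Near the cone point the metric is $dr^2+(5r/4)^2d\theta^2$, with $\theta\in\mathbb R/2\pi\mathbb Z$. Replace a small disc $r\le\eta$ by the disc with metric
$$dr^2+f(r)^2d\theta^2,\qquad-\eta/8\le r\le\eta.$$
Here $f$ is smooth and convex, equals $r+\eta/8$ near $-\eta/8$, and equals $5r/4$ near $\eta$. Such an $f$ exists because these two lines cross at $r=\eta/2$. The new metric on $O$ is smooth and collared, and its curvature on the disc is $-f''/f\le0$.

Replace $F\times[0,2a)^2$ in $P$ by the Riemannian product $F\times O$. The metrics agree outside a compact part of this neighbourhood. So the result has a smooth collared metric of nonpositive curvature.

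Faces not contained in $F$ keep their homeomorphism types. Each face $E\subseteq F$ is replaced by the product of $E$ with the new edge, together with the two ends of that product. All faces are therefore balls, and their incidences are dual to the stellar subdivision. ∎

The next argument uses the known fact that permutohedra arise from cubes by codimension-two truncations [BV]. We include the short verification.

**Lemma 6.** *Every $L_n$ is realizable.*

*Proof.* Suspend $L_{n-1}$, and name the poles $\{n\}$ and $\{0,\dots,n-1\}$. For each $A\in I_{n-1}$, in order of decreasing $|A|$, subdivide the edge from $\{n\}$ to $A$. Name the new vertex $A^+=A\cup\{n\}$.

For a maximal chain $A_1\subset\dots\subset A_{n-1}$, the simplex $\{\{n\},A_1,\dots,A_{n-1}\}$ is divided into
$$\{A_1,\dots,A_j,A_j^+,\dots,A_{n-1}^+\}\quad(1\le j\le n-1)\qquad\text{and}\qquad\{\{n\},A_1^+,\dots,A_{n-1}^+\}.$$
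Together with the unchanged simplices at the other pole, these are exactly the maximal chains of $I_n$. Apply induction and Lemma 5. ∎

**Proof of Theorem A.** Let $P$ realize $L_n$. Regular CW complexes with isomorphic face posets are homeomorphic by a map preserving faces, so $P\cong K(I_n)$ in this way. Hence
$$\mathcal H^n=(W_n\times P)/\!\sim$$
is equivariantly homeomorphic to $\Sigma_n$, and is simply connected.

At an interior point of a codimension-$k$ face, $2^k$ copies of $V\times[0,\varepsilon)^k$ fit together to form $V\times(-\varepsilon,\varepsilon)^k$. So $\mathcal H^n$ has a smooth $W_n$-invariant metric of nonpositive curvature. It is complete by cocompactness. Parts (1) and (2) are Corollary 4 and Proposition 3. ∎

## 7. Proof of Theorem C

We show that each quotient $\Sigma_n/G$ by a finite-index subgroup is PL homeomorphic to $\mathbb H^n/\Gamma$ for a finite-index subgroup $\Gamma\le W_R$. To do so, we enlarge $R$ and group the facets of the larger polytope into the facets of a permutohedron.

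Acyclic spaces are understood to be nonempty. We use the Vietoris–Begle theorem: a PL map of compact polyhedra with acyclic fibres is a homology isomorphism.

Let $L$ be the simplicial sphere dual to $\partial R$. It is flag and has no induced $4$-cycle, and $W_R$ is its right-angled Coxeter group [D]. Links in $L$ are full subcomplexes, and are again flag spheres without induced $4$-cycles. We identify vertices of $L$ with generators of $W_R$, and simplices with their vertex sets.

For a simplex $\sigma$ and a vertex $t$, put
$$\sigma(t)=\{s\in\sigma:s\text{ is neither equal nor adjacent to }t\}.$$
Then
$$t,t'\text{ adjacent}\ \Longrightarrow\ \sigma(t),\ \sigma(t')\text{ are nested}.\tag{4}$$
Indeed, elements $s\in\sigma(t)\setminus\sigma(t')$ and $s'\in\sigma(t')\setminus\sigma(t)$ would give an induced $4$-cycle $s,s',t,t'$.

### 7.1 The larger polytope

Put $w_\sigma=\prod_{s\in\sigma}s$ and $R^+=\bigcup_\sigma w_\sigma R$, where $\sigma$ ranges over all simplices, including the empty one.

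Let $x\in R$ be interior to the face dual to a simplex $\tau$. The chambers containing $w_\sigma x$ are the $w_\sigma w_\eta R$ with $\eta\subseteq\tau$. Such a chamber belongs to $R^+$ exactly when $\sigma(t)=\emptyset$ for all $t\in\eta$. Sufficiency follows from flagness. For necessity, abelianizing an equation $w_\sigma w_\eta=w_{\sigma'}$ shows that the symmetric difference $\sigma\triangle\eta$ is a simplex. But if $t\in\eta$ and $s\in\sigma(t)$, it contains the nonadjacent vertices $s,t$.

Near $w_\sigma x$, the set $R^+$ is therefore an intersection of half-spaces with mutually orthogonal boundaries. It is connected and locally convex, so it is a compact convex right-angled polytope. Its reflection group $W_{R^+}$ has finite index in $W_R$.

The reflections in its facets are
$$w_\sigma tw_\sigma=w_{\sigma(t)}\,t\,w_{\sigma(t)},\qquad\sigma(t)\ne\emptyset.$$
The word on the right is reduced, so the reflection determines the pair $(\sigma(t),t)$. Thus the sphere $L^+$ dual to $\partial R^+$ has simplices
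$$\{(\sigma(t),t):t\in\tau\},$$
where $\sigma,\tau$ are simplices of $L$ and $\sigma(t)\neq\emptyset$ for all $t\in\tau$. By (4), the first coordinates form a chain. Hence projection to the first coordinate defines a simplicial map $g:L^+\to L'$, where $L'$ is a derived subdivision of $L$.

**Lemma 7.** *Every fibre of $g$ is acyclic.*

*Proof.* Let $C=(\sigma_0\subsetneq\dots\subsetneq\sigma_k)$ be a simplex of $L'$. In the description of a simplex of $L^+$, we may replace $\sigma$ by the largest $\sigma(t)$. So the fibre over an interior point of $C$ is
$$E(L,C)=\bigcup\tau_0\times\dots\times\tau_k.$$
The union is over nonempty simplices $\tau_i$ that together span a simplex and satisfy $\sigma_k(t)=\sigma_i$ for $t\in\tau_i$. We prove that $E(L,C)$ is acyclic by induction on $k$, for all flag PL spheres without induced $4$-cycles.

Let $D$ be the full subcomplex on the vertices $t$ with $\sigma_k(t)=\sigma_0$. Let $\Lambda$ be the sphere $\operatorname{lk}(\sigma_k\setminus\sigma_0)$, with $\Lambda=L$ if $k=0$. Then $D$ is the full subcomplex of $\Lambda$ on the vertices outside the union of closed stars
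$$B=\bigcup_{s\in\sigma_0}\operatorname{st}_\Lambda(s).$$

By flagness, every intersection of these stars is the star of a nonempty simplex. So $B$ is contractible. It is also full in $\Lambda$. To see this, suppose all vertices of a simplex $\eta$ lie in $B$. The sets $\sigma_0(t)$ for $t\in\eta$ are proper subsets of $\sigma_0$, and they are nested by (4). They therefore omit a common vertex $s$, and $\eta\subseteq\operatorname{st}_\Lambda(s)$.

Thus $D$ is a deformation retract of $\Lambda\setminus B$, and is acyclic by Alexander duality. This settles the case $k=0$.

For $k>0$, project $E(L,C)$ to $D$ by the first factor. For a vertex $t$ of $\operatorname{lk}\tau_0$, the set $\sigma_k(t)$ is comparable with $\sigma_0$ by (4). So for $i\ge1$,
$$\sigma_k(t)=\sigma_i\iff(\sigma_k\setminus\sigma_0)(t)=\sigma_i\setminus\sigma_0.$$
The fibre over an interior point of $\tau_0$ is therefore
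$$E\bigl(\operatorname{lk}\tau_0,\ (\sigma_1\setminus\sigma_0\subsetneq\dots\subsetneq\sigma_k\setminus\sigma_0)\bigr).$$
It is acyclic by induction, and Vietoris–Begle completes the proof. ∎

### 7.2 Grouping the facets

Choose a maximal simplex $\{v_1,\dots,v_n\}$ of $L$. Define a simplicial map $e:L\to\partial\Delta^n$ by sending $v_i$ to $i$ and all other vertices to $0$.

Over the interior of a simplex not containing $0$, each fibre is a point. Over the interior of $\alpha\cup\{0\}$, where $\alpha\subsetneq\{1,\dots,n\}$, each fibre is the full subcomplex of the sphere $\operatorname{lk}\{v_i:i\in\alpha\}$ on the vertices outside the nonempty simplex $\{v_i:i\notin\alpha\}$. This is acyclic by Alexander duality.

Choose the vertices of $L'$ over barycentres, so that $e:L'\to L_n$ is simplicial. By Lemma 7 and Vietoris–Begle, the simplicial map
$$f=e\circ g:L^+\to L_n$$
has acyclic fibres.

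For $i\in I_n$, let $D_i$ be the union of the facets of $R^+$ whose dual vertices map to $i$. For a nonempty chain $J$, put $D_J=\bigcap_{i\in J}D_i$. In compatible derived subdivisions, $D_J$ is the preimage under $f$ of the cell dual to $J$.

We use the following standard property of a simplicial map from a closed PL manifold [C, §5]. The preimage of the cell dual to a simplex $J$ is a compact PL submanifold of codimension $\dim J$. Its boundary is the preimage of the boundary of that cell, and it deformation retracts onto the fibre over the barycentre of $J$.

Hence $D_J$ is an acyclic manifold of dimension $n-|J|\le3$, with boundary $\bigcup_{J'\supsetneq J}D_{J'}$. In dimensions at most $2$ it is a ball. In dimension $3$ it lies in $\partial R^+=S^3$ and has boundary a $2$-sphere, so it is a PL ball by Alexander's theorem. Coning in order of dimension now gives a PL homeomorphism
$$R^+\to K(I_n)\quad\text{taking }D_i\text{ onto }K_i.$$

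Since $f$ is simplicial and surjective, sending the reflection in each facet of $D_i$ to $s_i$ defines a surjective homomorphism $\theta:W_{R^+}\to W_n$. For $G\le W_n$ of finite index, put $\Gamma=\theta^{-1}(G)$. This has finite index in $W_R$, and
$$\mathbb H^n/\Gamma=\bigl((G\backslash W_n)\times R^+\bigr)/\!\sim\ \cong\ U(G\backslash W_n)=\Sigma_n/G.$$
Proposition 3 and Corollary 4 now give Theorem C. ∎

## 8. Limits of Theorem A

**Proposition 8.** *Let $G\le W_n$ have finite index.*

1. *If $\mathcal H^n/G\simeq\mathbb{CP}^m$ with $m=3^j$, then $n\ge3m-1$.*
2. *If $\mathcal H^n/G$ is a closed orientable manifold and $4\mid n$, then its signature is zero.*

*Proof.* The quotient $\Sigma_n/[W_n,W_n]$ is the real moment-angle manifold of the permutohedron. It is equivariantly homeomorphic to a nonsingular intersection of quadrics in $\mathbb R^{I_n}$, transverse to the coordinate subspaces, on which $s_i$ changes the sign of the $i$th coordinate [BP, §6.1].

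Put $G_0=G\cap[W_n,W_n]$. Give the finite cover $M=\Sigma_n/G_0$ the induced smooth structure. It is stably parallelizable. The group $F=G/G_0$ is an elementary abelian $2$-group, and $M/F\cong\mathcal H^n/G$.

(1) By transfer, $H^*(M/F;\mathbb F_3)$ injects into $H^*(M;\mathbb F_3)$. So there is $x\in H^2(M;\mathbb F_3)$ with $x^m\ne0$. By duality, choose $y$ of degree $n-2m$ with $x^my\ne0$.

The total Steenrod power $\mathcal P$ is a ring automorphism, and $\mathcal P^{-1}x=x-x^3+x^9-\cdots$. Since $M$ is stably parallelizable, its positive-degree Wu classes vanish. Thus $\langle\mathcal Pz,[M]\rangle=\langle z,[M]\rangle$ for every class $z$. Taking $z=(\mathcal P^{-1}x)y$ gives
$$\langle x\,\mathcal P^{(m-1)/2}y,[M]\rangle=\pm\langle x^my,[M]\rangle\ne0.$$
Since $\mathcal P^i$ vanishes in degrees below $2i$, we get $n-2m\ge m-1$.

(2) As $H_n(M/F;\mathbb Q)\neq0$, the group $F$ preserves the orientation of $M$. The signature of $M/F$ is the average of the numbers $\operatorname{sign}(h,M)$ over $h\in F$. The identity contributes zero, because $M$ is stably parallelizable.

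For an involution $h$, the number $\operatorname{sign}(h,M)$ is the signature of the self-intersection of its fixed set [AS, §6]. By the transversality above, this fixed set has positive codimension and trivial normal bundle. So this term is also zero. ∎
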